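\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Equidistribution of intersection points without o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tayou and Tholozan proved that if a sequence of closed $H$-orbits equidistributes in $\Gamma\backslash G$, then its transverse intersections with a real analytic subvariety of $\Gamma\backslash G/K$ of complementary dimension equidistribute with respect to the pull-push form. We give a short proof of this theorem, for any lattice and any such subvariety, singular or not.

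The intersection measure of a test function is the sum of a single Riemann integrable function over an equidistributed subset of $G/H$. The delicate point is that this function is bounded. We prove it directly, from Rolle's theorem and the Noetherian property of analytic sets. No o-minimal or subanalytic geometry is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a lattice $\Gamma$ in a real semi-simple Lie group $G$. Many geometric loci, such as the Hodge loci of a variation of Hodge structure, arise by intersecting a fixed analytic variety with the projections of closed orbits in $\Gamma\backslash G$. Tayou and Tholozan \cite{TT} showed that the intersection points equidistribute whenever the orbits do. Their proof controls the points of near tangency by means of o-minimal geometry, which suggests the following.

\begin{question}
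Is there an elementary way to pass from the equidistribution of orbits to that of intersection points?
\end{question}

We work in the setting of \cite{TT}. Fix a closed semi-simple subgroup $H$ and a compact subgroup $K$ of $G$, put $L=H\cap K$, and write
\[
p:G/L\to G/H~,\qquad \pi:G/L\to G/K
\]
for the two projections. Invariant volume forms $\omega_G$, $\omega_H$, $\omega_{G/H}$ are chosen as in Section \ref{ss:forms}. Integrating $p^*\omega_{G/H}$ along the fibers of $\pi$ gives the \emph{pull-push form} $\pi_*p^*\omega_{G/H}$ on $G/K$.

For $n\in\N$, let $\cO_n\subset\Gamma\backslash G$ be a finite union of closed $H$-orbits of finite volume. The sequence $(\cO_n)$ is \emph{equidistributed} if, for every $\Phi\in C_c(\Gamma\backslash G)$,
\[
\frac{1}{\Vol(\cO_n)}\int_{\cO_n}\Phi\,\omega_H\underset{n\to+\infty}{\longrightarrow}\frac{1}{\Vol(\Gamma\backslash G)}\int_{\Gamma\backslash G}\Phi\,\omega_G~.
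\]
Finally, let $S\subset\Gamma\backslash G/K$ be a real analytic subvariety of codimension $\dim(H/L)$ with oriented smooth locus. We write $\mu_n$ for the measure on $S$ that counts, with signs and multiplicities, the transverse intersections of $S$ with the image of $\cO_n$ (see Section \ref{ss:counting}). Our aim is to reprove the main theorem of \cite{TT}.

\begin{theorem}[{\cite[Theorem 1.1]{TT}}]\label{main}
If $(\cO_n)$ is equidistributed, then for every $f\in C_c(S)$,
\[
\frac{\mu_n(f)}{\Vol(\cO_n)}\underset{n\to+\infty}{\longrightarrow}\frac{1}{\Vol(\Gamma\backslash G/L)}\int_S f\;\pi_*p^*\omega_{G/H}~.
\]
The same holds when $f$ is the indicator function of a relatively compact open subset of $S$ whose boundary has measure zero.
\end{theorem}

We do not assume that $\Gamma$ is arithmetic or torsion-free, or that $S$ is smooth or definable.

Here is the idea. The orbits in $\cO_n$ correspond to a discrete set $V_n\subset G/H$, and $\mu_n(f)=\sum_{v\in V_n}F(v)$ for a function $F$ that does not depend on $n$. The sets $V_n$ equidistribute, so it is enough to know that $F$ is Riemann integrable. It is continuous almost everywhere by Sard's theorem. It is bounded because an analytic system of equations in a ball has a bounded number of non-degenerate solutions, whatever its right-hand side. We prove this bound by a short induction, each step of which replaces one coordinate of the right-hand side by $0$.

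Besides calculus and measure theory, the proof uses two textbook facts on analytic sets, stated in Section \ref{ss:analytic}. Neither involves a family depending on parameters.

\subsection{Equidistribution of isolated intersection points}

Orientations play no role in the argument, and we obtain Theorem \ref{main} from a statement without signs. Let $V_n$ be the set of cosets $gH\in G/H$ with $\Gamma g\in\cO_n$. Given an analytic subset $Z\subset G/L$ of dimension $\dim(G/H)$, denote by
\begin{itemize}
\item $Z^\circ$ the open set of smooth points of $Z$ at which $p|_Z$ is a local diffeomorphism;
\item $I(v)$ the set of isolated points of $Z\cap p^{-1}(v)$, for $v\in G/H$.
\end{itemize}
Note that $Z^\circ\cap p^{-1}(v)\subset I(v)$.

\begin{theorem}\label{t:isolated}
Let $\phi:Z\to\R$ be bounded, compactly supported, and continuous at almost every point of $Z^\circ$. If $(\cO_n)$ is equidistributed, then
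\[
\frac{1}{\Vol(\cO_n)}\sum_{v\in V_n}\ \sum_{y\in I(v)}\phi(y)\underset{n\to+\infty}{\longrightarrow}\frac{1}{\Vol(\Gamma\backslash G)}\int_{Z^\circ}\phi\;|p^*\omega_{G/H}|~.
\]
\end{theorem}

In particular, positive and negative intersection points equidistribute separately, and isolated intersection points that are not transverse are negligible.

\subsection{Related work}

The closest work is \cite[\S3]{TT}, which builds on Tayou's study \cite{Tay} of Noether--Lefschetz loci over curves. It contains the only earlier proof of Theorem \ref{main} that we know in this generality. We keep from it the use of the map $p$, and the idea of combining Sard's theorem with a uniform bound on fibers. That proof is set in the definable framework of \cite{BKT}. It obtains the bound from the o-minimality of $\R_{an,exp}$ and the definable trivialization theorem \cite[Chapter 9]{vdD}. It then establishes convergence on the transverse locus, and extends it across the critical locus and the singular locus in turn. Here Section \ref{ss:finiteness} replaces all the o-minimal input, and the limit is taken only once.

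For totally geodesic submanifolds, convergence of the integration currents was proved by Koziarz--Maubon \cite{KM}. Effective results on intersection points in hyperbolic manifolds are due to Jung--Sardari \cite{JS} and Torkaman--Zhang \cite{TZ}. The device of squeezing a discontinuous counting function between continuous ones appears in \cite{JS}. In these hyperbolic settings two lifts meet transversally in at most one point, so the local finiteness problem does not arise.

The uniform bound is not a new statement: it is a case of Gabrielov's finiteness theorem, see \cite{Gab} and \cite[Theorem 3.14]{BM}. We do not use that theorem, but our proof of the bound borrows known ideas. Applying Rolle's theorem along the curve defined by all equations but one is Khovanskii's method \cite{Kho}, and Tougeron \cite{Tou} combined it with Noetherian arguments. The determinant used to start the induction is the classical Bezoutian. Counting components through non-degenerate critical points goes back at least to Milnor \cite{Mil}. Our contribution is to arrange these ideas into a short induction that needs no stratification or cell decomposition.

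\subsection{Organization of the paper}

Section \ref{s:background} fixes conventions and transfers the equidistribution hypothesis to $G/H$. In Section \ref{s:intersection} we prove the uniform bound, and then Theorems \ref{t:isolated} and \ref{main}.

\section{Equidistribution in terms of discrete sets}\label{s:background}

This section contains the standard material that we need on analytic sets and invariant measures.

\subsection{Analytic sets}\label{ss:analytic}

A subset $Z$ of a real analytic manifold is \emph{analytic} if, near each of its points, it is the common zero set of finitely many analytic functions. Its dimension is the largest dimension of an analytic submanifold contained in it. Its \emph{smooth locus} $Z^{\reg}$ is the set of points near which $Z$ is an analytic submanifold of dimension $\dim Z$. Forms are always integrated over the smooth locus.

\begin{fact}[Singular locus; see {\cite[Chapter V]{Nar}, \cite[3.4.8--3.4.10]{Fed}}]\label{f:singular}
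The set $Z\setminus Z^{\reg}$ is contained in a countable union of submanifolds of dimension less than $\dim Z$.
\end{fact}

The second fact says that a decreasing sequence of complex analytic sets is stationary on compact sets.

\begin{fact}[Noetherian property; see {\cite[\S5.7]{Chi}, \cite[II.3.22]{Dem}}]\label{f:noether}
Let $g_1,g_2,\ldots$ be holomorphic functions on an open set $W\subset\C^m$, and let $C\subset W$ be compact. There is an integer $\ell$ such that every point of $C$ at which $g_1,\ldots,g_\ell$ vanish is a zero of all the $g_j$.
\end{fact}

\subsection{Orientations and volume forms}\label{ss:forms}

As in \cite[\S2.3]{TT}, the homogeneous spaces under consideration and the fibers of $\pi$ carry $G$-invariant orientations. The invariant volume forms are compatible, in the sense that
\begin{equation}\label{eq:weil}
\int_G\varphi\,\omega_G=\int_{G/H}\varphi^H\,\omega_{G/H}~,\qquad\text{where }\varphi^H(gH)=\int_H\varphi(gh)\,\omega_H(h)~,
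\end{equation}
for all $\varphi\in C_c(G)$. We give $L$ total mass $1$, so that $\Vol(\Gamma\backslash G/L)=\Vol(\Gamma\backslash G)$.

\begin{remark}
With another normalization of $L$, one has to read $\Vol(\cO_n)$ in Theorem \ref{main} as $\Vol(\cO_n/L)$, as in \cite[\S2.4]{TT}. Both sides are then multiplied by $\Vol(L)$.
\end{remark}

If $M\subset G/K$ is an oriented submanifold, we orient $\pi^{-1}(M)$ so that Fubini's formula reads
\begin{equation}\label{eq:fubini}
\int_{\pi^{-1}(M)}(u\circ\pi)\,\alpha=\int_M u\;\pi_*\alpha~.
\end{equation}
Here $\alpha$ is a form of degree $\dim\pi^{-1}(M)$, and $u$ is any function making the left-hand side absolutely convergent.

\subsection{Convergence of measures on $G/H$}

A function on $G/H$ is \emph{Riemann integrable} if it is bounded, compactly supported and continuous almost everywhere. The following unfolding argument is classical, see \cite[Proposition 2.2]{EO}.

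\begin{lemma}\label{l:unfolding}
If $(\cO_n)$ is equidistributed and $F:G/H\to\R$ is Riemann integrable, then
\[
\frac{1}{\Vol(\cO_n)}\sum_{v\in V_n}F(v)\underset{n\to+\infty}{\longrightarrow}\frac{1}{\Vol(\Gamma\backslash G)}\int_{G/H}F\,\omega_{G/H}~.
\]
\end{lemma}

\begin{proof}
Suppose first that $F$ is continuous. Take $\theta\geq0$ in $C_c(G)$ with $\theta^H>0$ on the support of $F$. Then $\varphi(g)=\theta(g)F(gH)/\theta^H(gH)$, extended by $0$, lies in $C_c(G)$ and satisfies $\varphi^H=F$. Put $\Phi(\Gamma g)=\sum_{\gamma\in\Gamma}\varphi(\gamma g)$. The preimage of $\cO_n$ under the covering $G\to\Gamma\backslash G$ is the disjoint union of the cosets $v\in V_n$. Together with \eqref{eq:weil}, this gives
\[
\sum_{v\in V_n}F(v)=\int_{\cO_n}\Phi\,\omega_H~,\qquad \int_{G/H}F\,\omega_{G/H}=\int_{\Gamma\backslash G}\Phi\,\omega_G~.
\]
So $V_n$ is locally finite, and the lemma holds for $F$.

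In general, by Lebesgue's criterion, there are $F_-\leq F\leq F_+$ with $F_\pm\in C_c(G/H)$ and $\int(F_+-F_-)\,\omega_{G/H}$ as small as we wish. The first case applied to $F_\pm$ concludes the proof.
\end{proof}

\section{Equidistribution of intersection points}\label{s:intersection}

We first bound the number of isolated points in the fibers of an analytic map. The two theorems then follow from Lemma \ref{l:unfolding}.

\subsection{Uniform finiteness}\label{ss:finiteness}

Let $B$ be the open unit ball of $\R^m$. Let $\cA$ be the algebra of holomorphic functions on the open ball of radius $2$ in $\C^m$ that are real at real points. It is stable under partial derivatives. We will apply Fact \ref{f:noether} to sequences in $\cA$, with $C=\overline B$. For $f=(f_1,\ldots,f_m)\in\cA^m$ and $v\in\R^m$, put $J_f=\det(Df)\in\cA$ and
\[
R(f,v)=\{x\in B\mid f(x)=v,\ J_f(x)\neq0\}~.
\]

\begin{proposition}\label{p:finiteness}
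For every $f\in\cA^m$, we have $\sup_{v\in\R^m}|R(f,v)|<\infty$.
\end{proposition}

\begin{proof}
We show by induction on $k=0,\ldots,m$ that, for every $f\in\cA^m$, the cardinality $|R(f,v)|$ is bounded as $v$ ranges over $\R^k\times\{0\}$.

\medskip
\emph{The case $k=0$.} Suppose that $a_1,a_2,\ldots$ are distinct points of $R(f,0)$. Write
\[
f(x)=A_j(x)(x-a_j)~,\qquad A_j(x)=\int_0^1Df\big(a_j+t(x-a_j)\big)\,dt~,
\]
and put $g_j=\det A_j\in\cA$. Then $g_j(a_j)=J_f(a_j)\neq0$. For $i\neq j$, the matrix $A_j(a_i)$ kills $a_i-a_j$, so $g_j(a_i)=0$. Thus, for every $\ell$, the point $a_{\ell+1}$ is a zero of $g_1,\ldots,g_\ell$ but not of $g_{\ell+1}$. This contradicts Fact \ref{f:noether}.

\medskip
\emph{From $k-1$ to $k$.} For $g\in\cA$, let $f[g]$ be the tuple obtained from $f$ by replacing $f_k$ with $g$. The formula $\xi g=J_{f[g]}$ defines a vector field $\xi$ with coefficients in $\cA$, and
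\[
\xi f_k=J_f~,\qquad \xi f_i=0\quad(i\neq k)~.
\]
Put
\[
\rho=(1-x_1^2-\cdots-x_m^2)\,J_f~,\qquad \rho_j=\xi^j\rho\quad(j\geq1)~,
\]
and let $\ell$ be the integer given by Fact \ref{f:noether} for the sequence $(\rho_j)_{j\geq1}$. These data do not depend on $v$. We claim that
\begin{equation}\label{eq:rolle}
|R(f,v)|\leq\sum_{1\leq j<\ell}\big|R(f[\rho_j],v')\big|~,
\end{equation}
where $v'$ is $v$ with its $k$-th coordinate replaced by $0$. This will complete the induction, since $v'\in\R^{k-1}\times\{0\}$ when $v\in\R^k\times\{0\}$.

To prove \eqref{eq:rolle}, consider
\[
Y=\{x\in B\mid J_f(x)\neq0,\ f_i(x)=v_i\text{ for all }i\neq k\}~.
\]
This is a smooth analytic curve containing $R(f,v)$. The field $\xi$ is tangent to $Y$, and $\xi f_k$ does not vanish on $Y$. Let $Y_0$ be a connected component of $Y$. As $f_k$ has no critical point on $Y_0$, this component is a non-compact arc, and $f_k$ is injective on it by Rolle's theorem. So $Y_0$ contains at most one point of $R(f,v)$. It remains to find in $Y_0$ a point of one of the sets $R(f[\rho_j],v')$ with $1\leq j<\ell$.

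The function $\rho$ has no zero on $Y_0$. It vanishes on $\overline{Y_0}\setminus Y_0$, because a point of $\overline{Y_0}$ where $\rho\neq0$ lies in $Y$, hence in $Y_0$. Moreover $\overline{Y_0}\setminus Y_0$ is non-empty, since $Y_0$ is bounded and not compact. Therefore $\rho$ is not constant on $Y_0$, and $|\rho|$ attains its maximum over $\overline{Y_0}$ at a point $a\in Y_0$.

At this point $\rho_1(a)=0$. The numbers $\rho_j(a)$, $j\geq1$, are the derivatives of $\rho$ along the trajectory of $\xi$ through $a$. They are not all zero, since $\rho$ is analytic and non-constant on $Y_0$. By the choice of $\ell$, there is thus an index $1\leq j<\ell$ with
\[
\rho_j(a)=0\qquad\text{and}\qquad J_{f[\rho_j]}(a)=\rho_{j+1}(a)\neq0~.
\]
This means that $a\in R(f[\rho_j],v')$, which proves \eqref{eq:rolle}.
\end{proof}

A perturbation argument extends the bound to singular sets.

\begin{corollary}\label{c:isolated}
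Let $Z\subset G/L$ be analytic and $C\subset Z$ compact. There is an integer $N$ such that, for every $v\in G/H$, at most $N$ isolated points of $Z\cap p^{-1}(v)$ lie in $C$.
\end{corollary}

\begin{proof}
By compactness, it is enough to find such a bound near each point of $Z$. As $p$ is an analytic submersion, there are analytic coordinates $(x,v)\in\R^d\times\R^e$ centered at this point in which $p(x,v)=v$. In these coordinates $Z=\{h=0\}$, where $h\geq0$ is the sum of the squares of local equations. After a dilation, we may assume that this holds on $B\subset\R^{d+e}$ and that $h\in\cA$. Put
\[
f(x,v)=(\nabla_xh(x,v),\,v)~,
\]
so that $J_f$ is the Hessian determinant of $h$ in the variables $x$.

Fix $v$, and let $x_1,\ldots,x_r$ be distinct isolated zeros of $h(\cdot,v)$ in the slice $\{x\mid(x,v)\in B\}$. Choose disjoint closed balls $D_i$ in this slice, centered at the $x_i$, with $h(\cdot,v)>0$ on $\partial D_i$. For all small $t\in\R^d$, the function $x\mapsto h(x,v)-\langle t,x\rangle$ attains its minimum over $D_i$ at an interior point, where $\nabla_xh=t$. By Sard's theorem, we can take $t$ to be a regular value of $\nabla_xh(\cdot,v)$. Then $r\leq|R(f,(t,v))|$, which is bounded independently of $(t,v)$ by Proposition \ref{p:finiteness}.
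\end{proof}

\subsection{Counting isolated points}

\begin{proof}[Proof of Theorem \ref{t:isolated}]
Let $C\subset Z$ be the support of $\phi$, and define
\[
F(v)=\sum_{y\in I(v)}\phi(y)~,\qquad v\in G/H~.
\]
This function vanishes outside the compact set $p(C)$, and it is bounded by Corollary \ref{c:isolated}.

Let $E$ be the image under $p$ of the union of the following three sets: the singular locus $Z\setminus Z^{\reg}$, the critical locus $Z^{\reg}\setminus Z^\circ$, and the set of points of $Z^\circ$ where $\phi$ is discontinuous. Each of the three images has measure zero. This follows respectively from Fact \ref{f:singular}, from Sard's theorem, and from the hypothesis on $\phi$.

We check that $F$ is continuous at every $v\notin E$. The set $C\cap p^{-1}(v)$ is compact and contained in $Z^\circ$, so it is a finite set $\{y_1,\ldots,y_r\}$. Choose disjoint open neighborhoods $U_i\subset Z^\circ$ of the $y_i$ that $p$ maps diffeomorphically onto open sets. A point $w$ close enough to $v$ lies in every $p(U_i)$, and outside the compact set $p(C\setminus\bigcup_iU_i)$. For such $w$,
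\[
F(w)=\sum_{i=1}^r\phi\big((p|_{U_i})^{-1}(w)\big)~,
\]
and each term is continuous at $v$.

Hence $F$ is Riemann integrable, and Lemma \ref{l:unfolding} applies to it. It remains to compute its integral. For $v\notin E$ we have $I(v)=Z^\circ\cap p^{-1}(v)$. Cut $Z^\circ$ into countably many Borel pieces, each contained in an open set on which $p$ is a diffeomorphism onto its image. Changing variables on each piece and summing, we get
\[
\int_{G/H}F\,\omega_{G/H}=\int_{Z^\circ}\phi\;|p^*\omega_{G/H}|~.
\]
The same computation for $|\phi|$ shows that the sum over the pieces and the right-hand integral converge absolutely.
\end{proof}

\subsection{Counting transverse points}\label{ss:counting}

We now write out the definition of $\mu_n$ from \cite[\S3.2]{TT} on the covering space. The preimage $\widetilde S$ of $S$ in $G/K$ is a $\Gamma$-invariant analytic set, with invariantly oriented smooth locus. Put $Z=\pi^{-1}(\widetilde S)$. It is analytic of dimension
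\[
\dim(G/L)-\dim(H/L)=\dim(G/H)~,
\]
and $Z^{\reg}=\pi^{-1}(\widetilde S^{\reg})$ is oriented as in \eqref{eq:fubini}.

The preimage of $\cO_n/L$ in $G/L$ is the union of the fibers $p^{-1}(v)$, $v\in V_n$. A fiber of $p$ meets $Z$ transversally at $y$ exactly when $y\in Z^\circ$. The sign $\epsilon(y)$ of this intersection is $1$ if $p|_Z$ preserves the orientation at $y$, and $-1$ otherwise. We set $\epsilon=0$ on $Z\setminus Z^\circ$. Thus $\epsilon$ is locally constant on $Z^\circ$, and
\begin{equation}\label{eq:sign}
p^*\omega_{G/H}=\epsilon\,|p^*\omega_{G/H}|\qquad\text{as measures on }Z^{\reg}~,
\end{equation}
both sides being zero outside $Z^\circ$.

Since $\Gamma$ acts properly on $G/K$, there is a continuous function $\chi\geq0$ on $G/K$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$, whose support is proper over $\Gamma\backslash G/K$. If $f$ is a compactly supported function on $S$, the product $\widetilde f$ of its lift with $\chi$ has compact support in $\widetilde S$. The measure $\mu_n$ and the integral over $S$ of an invariant form $\alpha$ are given by
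\begin{equation}\label{eq:definition}
\mu_n(f)=\sum_{v\in V_n}\ \sum_{y\in Z^\circ\cap p^{-1}(v)}\epsilon(y)\,\widetilde f(\pi(y))~,\qquad \int_Sf\,\alpha=\int_{\widetilde S^{\reg}}\widetilde f\,\alpha~.
\end{equation}
For torsion-free $\Gamma$, these are the usual formulas for a covering. In general they express the orbifold convention, in which a point is weighted by the inverse of the order of its stabilizer.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be a test function of either kind, and put $\phi=\epsilon\cdot(\widetilde f\circ\pi)$. This function is bounded and continuous at almost every point of $Z^\circ$. It has compact support because $\pi$ is proper. Theorem \ref{t:isolated} and \eqref{eq:definition} therefore give
\[
\frac{\mu_n(f)}{\Vol(\cO_n)}\underset{n\to+\infty}{\longrightarrow}\frac{1}{\Vol(\Gamma\backslash G)}\int_{Z^\circ}\epsilon\cdot(\widetilde f\circ\pi)\;|p^*\omega_{G/H}|~,
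\]
and the integral converges absolutely. By \eqref{eq:sign}, \eqref{eq:fubini} and \eqref{eq:definition}, this integral equals
\[
\int_{Z^{\reg}}(\widetilde f\circ\pi)\;p^*\omega_{G/H}=\int_{\widetilde S^{\reg}}\widetilde f\;\pi_*p^*\omega_{G/H}=\int_Sf\;\pi_*p^*\omega_{G/H}~.
\]
Since $\Vol(\Gamma\backslash G)=\Vol(\Gamma\backslash G/L)$, the theorem is proved.
\end{proof}

\end{document}
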